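\documentclass[12pt,leqno,letterpaper]{article}

\usepackage{amsmath,amsthm,enumerate,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the characterisation\\ of matrix entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hansen and Zhang characterised the matrix entropies of Chen and Tropp by three
convexity conditions. We prove their theorem by one cycle of four implications,
each of which rests on a single formula. As an application we show that their
sufficient condition on the second derivative is not necessary.
\end{abstract}

\section{Introduction and main result}

The entropy method derives concentration inequalities from the subadditivity of
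an entropy functional. Chen and Tropp \cite{CT} carried the method over to
random matrices $Z$ by means of the functional
$\mathbb E[\tr\varphi(Z)]-\tr\varphi(\mathbb E[Z])$, and they singled out a
class of functions $\varphi$ for which it is subadditive. Hansen and Zhang
\cite{HZ} then described this class in three other ways.

We regard the complex $n\times n$ matrices $M_n$ as a Hilbert space with inner
product $\ip{v}{w}=\tr v^*w$. The Fr\'echet differential of a matrix function
$x\mapsto f(x)$ is written $df(x)$ and is extended from the self-adjoint
matrices to $M_n$ by complex linearity. Concavity of a map with self-adjoint
values refers to the usual operator order.

\begin{definition}
A twice continuously differentiable convex function
$\varphi\colon(0,\infty)\to\mathbf R$ with derivative $f$ represents a matrix
entropy if it is affine, or if for every $n$ the map $x\mapsto df(x)^{-1}$ is
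defined and concave on the positive definite matrices in $M_n$.
\end{definition}

For a real function $g$ on $(0,\infty)^2$ and commuting positive definite
operators with spectral decompositions $x=\sum_i t_iP_i$ and $y=\sum_j s_jQ_j$,
we put $g(x,y)=\sum_{i,j}g(t_i,s_j)P_iQ_j$.

\begin{definition}
The function $g$ is operator concave\footnote{This is
\cite[Definition 4.1]{HZ}, read as in the proof of \cite[Theorem 4.2]{HZ}.}
if, for any two mutually commuting $*$-algebras $\mathcal A$ and $\mathcal B$
on a finite dimensional Hilbert space, $g(x,y)$ is jointly concave in positive
definite $x\in\mathcal A$ and $y\in\mathcal B$.
\end{definition}

The main result of \cite{HZ} is Theorem 1.2 there, and it reads as follows.

\begin{theorem}[Hansen and Zhang]\label{main}
Suppose that $\varphi\colon(0,\infty)\to\mathbf R$ is convex, twice
continuously differentiable and not affine, and put $f=\varphi'$. Then each of
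the four statements below implies the others.
\begin{enumerate}[(i)]
\item $\varphi$ represents a matrix entropy.
\item For every $n$, the function $F(x,h)=\tr h^*df(x)h$ is jointly convex in
positive definite $x\in M_n$ and arbitrary $h\in M_n$.
\item For every $n$, the function $J(x,y)=\tr(y-x)(f(y)-f(x))$ is jointly
convex in positive definite $x,y\in M_n$.
\item The function
\[
g(t,s)=\frac{s-t}{f(s)-f(t)},\qquad g(t,t)=\frac{1}{f'(t)},
\]
is finite and operator concave on $(0,\infty)^2$.
\end{enumerate}
\end{theorem}

Nothing is lost by leaving out the affine functions. For them $(i)$, $(ii)$ and
$(iii)$ are trivially true, while the denominator of $g$ vanishes identically.

The proof in \cite{HZ} compares $(i)$ with each of the other statements and
thus consists of six implications. It uses a generalised eigenvalue problem for
$(ii)$, an integral of operator valued convex maps for $(iii)$, and a reduction
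to factors in standard representation for $(iv)$. Pitrik and Virosztek
\cite{PV} gave a shorter argument for the equivalence of $(i)$ and $(ii)$, with
$h$ self-adjoint, in their study of Bregman divergences. More equivalent
conditions were added in \cite{CH,V}. We know of no later proof that covers
$(iv)$.

Our starting point is that $J(x,y)$ is the quadratic form of the inverse of
$g(L_x,R_y)$ evaluated at $y-x$, where $L_x$ and $R_y$ are left and right
multiplication. This makes $(iii)$ an immediate consequence of $(iv)$ and
allows us to argue in the cycle
\[
(i)\Rightarrow(iv)\Rightarrow(iii)\Rightarrow(ii)\Rightarrow(i).
\]
The eigenvalue problem and the integral are no longer needed, and the
homomorphism $a\otimes b\mapsto ab$ takes the place of the theory of factors.
Sections~\ref{formulas} and~\ref{cycle} contain the whole proof.

The individual tools are not new. The limit in $(iii)\Rightarrow(ii)$ and the
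block matrix in $(i)\Rightarrow(iv)$ are taken from \cite{HZ}. The block matrix
was used earlier by Hiai and Petz \cite{HP}, who treated similar quadratic
forms with homogeneous kernels. The use of variational formulas and partial
maximisation follows Carlen and Lieb \cite{CL}. That the functional calculi on
tensor products and on commuting algebras are essentially equivalent is pointed
out by Hansen \cite{H}.

Hansen and Zhang also proved that $\varphi$ represents a matrix entropy
whenever $\varphi''$ is positive, decreasing and operator convex
\cite[Theorem 1.3]{HZ}, and they conjectured that no other non-affine examples
exist. One might therefore hope to prove Theorem~\ref{main} by reducing all
four statements to this condition. The next result, which plays no part in the
proof of Theorem~\ref{main}, shows that this is impossible.

\begin{theorem}\label{example}
A function $\varphi$ with
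\[
\varphi''(t)=60\log\frac{t+2}{t+1}-\frac{1}{t+2}\qquad t>0
\]
represents a matrix entropy, although $\varphi''$ is not operator convex.
\end{theorem}

\section{Two classical formulas}\label{formulas}

Let $k(t,s)=(f(s)-f(t))/(s-t)$ with $k(t,t)=f'(t)$. This function is continuous
and non-negative. It is everywhere positive exactly when $f'$ is, and then
$g=1/k$.

Take positive definite matrices $x=\sum_i t_iP_i$ and $y=\sum_j s_jQ_j$ in
$M_n$. The commuting operators $L_xh=xh$ and $R_yh=hy$ have the joint spectral
projections $h\mapsto P_ihQ_j$, so
\[
k(L_x,R_y)h=\sum_{i,j}k(t_i,s_j)P_ihQ_j .
\]
Since $k(t_i,s_j)P_i(y-x)Q_j=(f(s_j)-f(t_i))P_iQ_j=P_i(f(y)-f(x))Q_j$,
summation gives the first formula, cf.\ \cite{BS},
\begin{equation}\label{difference}
f(y)-f(x)=k(L_x,R_y)(y-x).
\end{equation}
The operator $k(L_x,R_y)$ is continuous in $y$, as one sees by approximating
$k$ with polynomials. Hence (\ref{difference}) contains the Daleckii--Krein
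formula $df(x)=k(L_x,R_x)$.

The second formula holds for any positive definite operator $T$ on $M_n$:
\begin{equation}\label{variational}
\ip{v}{T^{-1}v}=\max_{w}\bigl(2\re\ip{w}{v}-\ip{w}{Tw}\bigr).
\end{equation}
Indeed, the left hand side exceeds the bracket by
$\|T^{1/2}w-T^{-1/2}v\|^2$.

\section{A cycle of implications}\label{cycle}

\begin{proof}[Proof of Theorem~\ref{main}]
$(i)\Rightarrow(iv)$. Invertibility for $n=1$ gives $f'>0$. Thus $g$ is finite
and $df(z)^{-1}=g(L_z,R_z)$. Let $\mathcal A,\mathcal B\subseteq M_n$ be
mutually commuting $*$-algebras, which we may take to be unital. For positive
definite $x\in\mathcal A$ and $y\in\mathcal B$ put
$z=x\oplus y^{\mathsf T}\in M_{2n}$. On the upper right block of $M_{2n}$ the
operators $L_z$ and $R_z$ act by $h\mapsto xh$ and $h\mapsto hy^{\mathsf T}$,
that is, as $x\otimes1$ and $1\otimes y$ when $\xi\eta^{\mathsf T}$ is
identified with $\xi\otimes\eta$. The restriction of $df(z)^{-1}$ to this block
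is therefore
\[
\sum_{i,j}g(t_i,s_j)P_i\otimes Q_j\in\mathcal A\otimes\mathcal B,
\]
and by $(i)$ it is concave in $(x,y)$. As the algebras commute,
$a\otimes b\mapsto ab$ defines a $*$-homomorphism on
$\mathcal A\otimes\mathcal B$, which in particular preserves the order. It maps
the displayed operator to $g(x,y)$, so $g(x,y)$ is concave as well.

\medskip\noindent
$(iv)\Rightarrow(iii)$. Since $g$ is finite, $g(L_x,R_y)$ is positive definite
with inverse $k(L_x,R_y)$. By (\ref{difference}) and (\ref{variational}),
\[
J(x,y)=\ip{y-x}{k(L_x,R_y)(y-x)}
=\max_w\bigl(2\re\ip{w}{y-x}-\ip{w}{g(L_x,R_y)w}\bigr).
\]
The left and the right multiplications form mutually commuting $*$-algebras, so
$(iv)$ makes the bracket convex in $(x,y)$ for each $w$. A maximum of convex
functions is convex.

\medskip\noindent
$(iii)\Rightarrow(ii)$. Write $h=a+ib$ with $a$ and $b$ self-adjoint. The
operator $df(x)$ is self-adjoint and $\ip{a}{df(x)b}$ is real, so the mixed
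terms in $F(x,h)$ cancel. By the definition of the differential,
\[
F(x,h)=F(x,a)+F(x,b)
=\lim_{\varepsilon\to0}
\frac{J(x,x+\varepsilon a)+J(x,x+\varepsilon b)}{\varepsilon^2}.
\]
On any given line segment of pairs $(x,h)$ the quotient is defined for small
$\varepsilon$ and is convex by $(iii)$. The limit is then convex too.

\medskip\noindent
$(ii)\Rightarrow(i)$. Suppose that $f'(t_0)=0$. Any $t>0$ can be written as
$\theta t_0+(1-\theta)t_1$ with $t_1>0$ and $0<\theta<1$, and $(ii)$ for $n=1$
gives
\[
\theta^2f'(t)=F(t,\theta)\le\theta F(t_0,1)+(1-\theta)F(t_1,0)=0 .
\]
This would make $\varphi$ affine. Hence $f'>0$, the operator $df(x)$ is
positive definite, and (\ref{variational}) yields
\[
\ip{v}{df(x)^{-1}v}=\max_h\bigl(2\re\ip{h}{v}-F(x,h)\bigr).
\]
The bracket is jointly concave in $(x,h)$ by $(ii)$. Its maximum over $h$ is
therefore concave in $x$: at a convex combination of $x_1$ and $x_2$, insert
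the same combination of their maximisers. Since $v$ is arbitrary, $(i)$
follows.
\end{proof}

Notice that only the first implication changes the size of the matrices. The
equivalence of $(i)$, $(ii)$ and $(iii)$ for one fixed $n$, which is also shown
in \cite{HZ}, is recovered by adding two steps that Theorem~\ref{main} does not
require. Formula (\ref{variational}) with $T=df(x)^{-1}$ gives
$(i)\Rightarrow(ii)$, and the identity
$J(x,y)=\int_0^1F(x+\tau(y-x),y-x)\,d\tau$ from \cite{HZ} gives
$(ii)\Rightarrow(iii)$.

\section{Proof of Theorem~\ref{example}}

The function $\varphi''$ is positive and decreasing. A positive, decreasing and
operator convex function on $(0,\infty)$ is a constant plus
$\int_{[0,\infty)}(1+\lambda)(t+\lambda)^{-1}d\mu(\lambda)$ for a finite
positive measure $\mu$, see \cite[Theorem 3.1]{AH} and its proof. Its analytic
continuation thus has non-positive imaginary part in the upper half-plane. But
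the continuation of $\varphi''$ has imaginary part at least $1/\eta-30\pi$ at
the point $-2+i\eta$ for $\eta>0$. Therefore $\varphi''$ is not operator
convex.

It remains to verify statement $(ii)$ of Theorem~\ref{main}. Let $F_\lambda$ be
the function $F$ that belongs to $f(t)=\log(t+\lambda)$. Since $F$ depends
linearly on $f'$, and $k(t,s)=\int_0^1f'(\tau t+(1-\tau)s)\,d\tau$, we have
\[
F=60\int_1^2F_\lambda\,d\lambda-F_2
\qquad\text{and}\qquad
F_\lambda(x,h)=\int_0^1\ip{h}{T^{-1}h}\,d\tau,
\]
where $T=\tau L_x+(1-\tau)R_x+\lambda$. Fix a line
$(x+\varepsilon a,h+\varepsilon b)$ with $a$ self-adjoint, and let
$F_\lambda''$ be the second derivative along it at $\varepsilon=0$. We must
prove that $F_2''\le60\int_1^2F_\lambda''\,d\lambda$. Expanding the inverse to
second order gives
\[
F_\lambda''=2\int_0^1\ip{r}{T^{-1}r}\,d\tau,
\qquad r=b-\bigl(\tau L_a+(1-\tau)R_a\bigr)T^{-1}h .
\]

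Choose a basis in which $x$ is diagonal with entries $x_1,\dots,x_n$. We fix
$i$ and $j$, write $p=x_i$ and $q=x_j$, and let $1\le\lambda\le2$. In terms of
$u=\tau/(q+\lambda)$ and $v=(1-\tau)/(p+\lambda)$ we find
\begin{equation}\label{entry}
r_{ij}=b_{ij}-\sum_m\frac{a_{im}h_{mj}\,u}{1+(x_m-q)u}
-\sum_m\frac{h_{im}a_{mj}\,v}{1+(x_m-p)v}\,.
\end{equation}
We replace $\tau$ by the variable
$\sigma=\int_0^\tau(\theta p+(1-\theta)q+\lambda)^{-1}d\theta$ and denote its
value at $\tau=1$ by $c(\lambda)$. Then
$c'(\lambda)=-(p+\lambda)^{-1}(q+\lambda)^{-1}$, and
\[
\sigma=\int_0^u\frac{d\theta}{1+(p-q)\theta}\,,
\qquad
c(\lambda)-\sigma=\int_0^v\frac{d\theta}{1+(q-p)\theta}\,.
\]
Thus $u$ is determined by $\sigma$, and $v$ by $c(\lambda)-\sigma$, in a way
that does not involve $\lambda$. By (\ref{entry}) there are continuous
functions $\alpha$ and $\beta$ on $[0,c(1)]$, independent of $\lambda$, such
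that $r_{ij}=\alpha(\sigma)+\beta(c(\lambda)-\sigma)$. The entry $(i,j)$
therefore contributes $2E(c(\lambda))$ to $F_\lambda''$, where
\[
E(\gamma)=\int_0^\gamma|\alpha(\sigma)+\beta(\gamma-\sigma)|^2\,d\sigma .
\]

Put $\gamma=c(2)$ and $\ell=c(1)-c(2)$. For $0\le\delta\le\ell/2$ and
$\rho=\gamma-\sigma$ we have
\[
\alpha(\sigma)+\beta(\rho)
=[\alpha(\sigma+\delta)+\beta(\rho)]+[\alpha(\sigma)+\beta(\rho+\delta)]
-[\alpha(\sigma+\delta)+\beta(\rho+\delta)].
\]
Cauchy--Schwarz and integration over $0\le\sigma\le\gamma$ give
$E(\gamma)\le6E(\gamma+\delta)+3E(\gamma+2\delta)$. By integrating this over
$0\le\delta\le\ell/2$ we obtain
\[
\ell\,E(c(2))\le15\int_{c(2)}^{c(1)}E(\theta)\,d\theta
=15\int_1^2E(c(\lambda))\,|c'(\lambda)|\,d\lambda .
\]
Finally, $|c'(\lambda)|\le|c'(1)|\le4|c'(2)|\le4\ell$, so
$E(c(2))\le60\int_1^2E(c(\lambda))\,d\lambda$. Summation over $i$ and $j$ gives
the required inequality. Hence $F$ is convex, and $\varphi$ represents a matrix
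entropy by Theorem~\ref{main}.\qed

{\small
\begin{thebibliography}{10}

\bibitem{AH}
T.~Ando and F.~Hiai.
\newblock Operator log-convex functions and operator means.
\newblock {\em Math. Ann.}, 350:611--630, 2011.

\bibitem{BS}
M.Sh. Birman and M.~Solomyak.
\newblock Double operator integrals in a Hilbert space.
\newblock {\em Integral Equations Operator Theory}, 47:131--168, 2003.

\bibitem{CL}
E.A. Carlen and E.H. Lieb.
\newblock A Minkowski type trace inequality and strong subadditivity of quantum
entropy II: convexity and concavity.
\newblock {\em Lett. Math. Phys.}, 83:107--126, 2008.

\bibitem{CT}
R.Y. Chen and J.A. Tropp.
\newblock Subadditivity of matrix $\varphi$-entropy and concentration of random
matrices.
\newblock {\em Electron. J. Probab.}, 19(27):1--30, 2014.

\bibitem{CH}
H.-C. Cheng and M.-H. Hsieh.
\newblock Characterisations of matrix and operator-valued $\Phi$-entropies, and
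operator Efron--Stein inequalities.
\newblock arXiv:1602.00233, 2016.

\bibitem{H}
F.~Hansen.
\newblock Operator monotone functions of several variables.
\newblock arXiv:math/0205147, 2002.

\bibitem{HZ}
F.~Hansen and Z.~Zhang.
\newblock Characterisation of matrix entropies.
\newblock arXiv:1402.2118, revised version of March 2015.

\bibitem{HP}
F.~Hiai and D.~Petz.
\newblock Convexity of quasi-entropy type functions: Lieb's and Ando's
convexity theorems revisited.
\newblock arXiv:1209.0546, 2012.

\bibitem{PV}
J.~Pitrik and D.~Virosztek.
\newblock On the joint convexity of the Bregman divergence of matrices.
\newblock arXiv:1405.7885, 2014.

\bibitem{V}
D.~Virosztek.
\newblock Jointly convex quantum Jensen divergences.
\newblock {\em Linear Algebra Appl.}, 576:67--78, 2019.

\end{thebibliography}
}

\end{document}
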